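\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\bV}{\mathbb V}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fq}{\mathfrak q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\mathrm d}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\U}{U}

\title[Multiplicity freeness by the Cauchy--Schwarz inequality]
{Multiplicity freeness in holomorphic Hilbert bundles by the Cauchy--Schwarz inequality}
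\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the propagation theorem of Miglioli and Neeb on
multiplicity-free representations in holomorphic sections of Hilbert bundles over
complex Banach manifolds. The earlier proof constructs an antiunitary operator which
conjugates each intertwining operator into its adjoint. We replace this construction
by one application of the Cauchy--Schwarz inequality, which shows that each
intertwining operator is normal. The versions for weakly visible actions and for
homogeneous bundles are derived as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(\pi,\cH)$ be a unitary representation of a group $G$. It is
\textit{multiplicity-free} if any two elements of the commutant $\pi(G)'$ commute.
For representations by holomorphic functions, Faraut and Thomas \cite{FT} showed that
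this holds whenever the underlying manifold has an antiholomorphic involution mapping
every orbit to itself. Kobayashi \cite{Ko13} extended their criterion to finite
dimensional vector bundles, where it propagates multiplicity freeness from the fibers
to the sections; see \cite{Ko05} for many applications. Miglioli and Neeb \cite{MN}
established it for Hilbert bundles over Banach manifolds, where the isotropy
representations need not decompose discretely. The purpose of this note is a simpler
proof of their main result, the First Propagation Theorem \cite[Thm.~3.2]{MN}, in full
generality.

The proofs in \cite{Ko13} and \cite{MN} follow the method of \cite{FT}. An
antiholomorphic bundle map $\sigma$ induces an antilinear operator $J$ on sections.
One turns $J\cH$ into a second Hilbert space, compares its reproducing kernel with that
of $\cH$, and deduces from the uniqueness theorem for reproducing kernel spaces that
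$J$ is an antiunitary operator on $\cH$. This result is then applied again to each inner
product $\la A\,\cdot,\cdot\ra$, where $A\in\pi(G)'$ is positive and invertible. The
outcome is the relation $JAJ^{-1}=A^*$ on the commutant, which forces commutativity.
For the special case of compact groups acting on holomorphic functions, a simplified
proof was given by Akhiezer and P\"uttmann \cite{AP}.

We start instead from the fact that a $*$-algebra of operators is commutative if all
its elements are normal, and that normality can be proved by an estimate. Let
$k_v\in\cH$ represent the functional $s\mapsto\la s(m),v\ra$, for a vector $v$ in the
fiber over $m$. The hypotheses of the theorem imply that, for $A\in\pi(G)'$, the number
$\la Ak_v,k_v\ra$ is unchanged when $v$ is replaced by $\sigma v$. Polarization then
gives $\la A\xi,\eta\ra=\la A\tilde\eta,\tilde\xi\ra$, where $\xi,\eta$ are linear
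combinations of the $k_v$ and $\tilde\xi,\tilde\eta$ are the conjugate combinations of
the $k_{\sigma v}$. Hence
\[
|\la \xi,A^*\eta\ra|=|\la A\tilde\eta,\tilde\xi\ra|
\le\|A\tilde\eta\|\,\|\tilde\xi\|=\|A\eta\|\,\|\xi\| .
\]
So $AA^*\le A^*A$, and by symmetry $A$ is normal. This argument needs no second Hilbert
space, no uniqueness theorem for reproducing kernel spaces, no change of inner product
and no antiunitary operator on $\cH$. The passage from $\xi$ to $\tilde\xi$ is a remnant
of $J^{-1}$, but we do not even need to know that it is well defined.

Two ingredients are shared with \cite{FT,Ko13,MN}: the equivariance of the reproducing
kernel, and the principle that a sesquiholomorphic function is determined by its values
on the diagonal. We apply them directly to the function $\la Ak_v,k_v\ra$, which is
Berezin's covariant symbol of $A$ up to normalization \cite{Be}. The use of the dual
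bundle comes from \cite[Rem.~2.2]{Ne}. The displayed estimate is a form of the familiar
fact that transposition of matrices violates the Schwarz inequality which holds for
$2$-positive unital maps (cf.\ \cite{Ch}). None of these results is assumed in the
proof.

Section~\ref{sec:prel} fixes the notation. In Section~\ref{sec:main} we prove a
commutativity criterion (Lemma~\ref{lem:key}) and the First Propagation
Theorem~\ref{thm:first}, and we deduce the Second Propagation Theorem~\ref{thm:second}
for weakly visible actions. Section~\ref{sec:assoc} treats homogeneous bundles
(Theorem~\ref{thm:third}), and Section~\ref{sec:ex} contains an example.

\section{Preliminaries}\label{sec:prel}

Inner products are linear in the first argument, and $\cM_h$ denotes the set of
hermitian elements of a $*$-algebra $\cM$. We use two textbook facts about maps from
open subsets of complex Banach spaces into complex Banach spaces. A holomorphic map on a
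connected domain is zero if it vanishes on a nonempty open set \cite[Prop.~5.7]{Mu}. A
map is holomorphic if its composition with every continuous linear functional is
holomorphic \cite[Thm.~8.12]{Mu}.

\subsection{Hilbert bundles and their symmetries}

Throughout, $\bV\to M$ is a \textit{holomorphic Hilbert bundle}: a holomorphic vector
bundle over a connected complex Banach manifold, each fiber $\bV_m$ being a Hilbert
space. Local trivializations need not be isometric. The space of holomorphic sections is
$\Gamma(\bV)$. An abstract group $G$ acts on $\bV$ by holomorphic bundle automorphisms
$\gamma_g$ which are unitary on the fibers and cover maps $m\mapsto g.m$ of $M$. The
stabilizer $G_m$ thus acts on $\bV_m$ by a unitary representation $\rho_m$.

\begin{defn}
An \textit{antiunitary bundle map} $\sigma$ consists of a map $\sigma^M\colon M\to M$
and antiunitary operators $\sigma_m\colon\bV_m\to\bV_{\sigma^M(m)}$, $m\in M$. We write
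$\sigma v:=\sigma_m v$ for $v\in\bV_m$. We call $\sigma$ \textit{admissible} if, for
every $s\in\Gamma(\bV)$, the section
\[
s^\sigma(m):=\sigma_m^{-1}\,s(\sigma^M(m))
\]
is holomorphic.
\end{defn}

\begin{rem}\label{rem:adm}
The \textit{antiholomorphic bundle endomorphisms} of \cite{Ko13,MN} are antiunitary
bundle maps which are antiholomorphic on $M$ and on $\bV$. They are admissible. Indeed,
take local trivializations with model fiber $V$, and let $V^{\rm op}$ be $V$ with the
opposite complex structure. Then $m\mapsto\sigma_m$ is a holomorphic map into the
invertible operators $V\to V^{\rm op}$, and $s\circ\sigma^M$ is a holomorphic map into
$V^{\rm op}$. Since operator inversion is holomorphic, so is $s^\sigma$.
\end{rem}

\subsection{Reproducing vectors}

A unitary representation $(\pi,\cH)$ of $G$ is \textit{realized in} $\Gamma(\bV)$ if
$\cH$ is a linear subspace of $\Gamma(\bV)$, the evaluations
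$\ev_m\colon\cH\to\bV_m$ are continuous, and
$(\pi(g)s)(m)=\gamma_g s(g^{-1}.m)$. For $v\in\bV_m$ we put $k_v:=\ev_m^*v$, so that
\[
\la s,k_v\ra=\la s(m),v\ra\quad\text{for}\quad s\in\cH .
\]
From $\la s,\pi(g)k_v\ra=\la\gamma_g^{-1}s(g.m),v\ra=\la s(g.m),\gamma_gv\ra$ we get
\begin{equation}\label{eq:equiv}
\pi(g)k_v=k_{\gamma_gv}\quad\text{for}\quad g\in G,\ v\in\bV .
\end{equation}

\section{Complex geometry and commutativity}\label{sec:main}

We first prove a criterion for commutativity which involves neither groups nor bundles.
The propagation theorem follows by applying it to the vectors $k_v$ and $k_{\sigma v}$.

\subsection{From the fibers to the sections}

\begin{lem}\label{lem:key}
Let $\Omega$ be a convex open subset of a complex Banach space and $\cH$ a Hilbert
space. Let $f\colon\Omega\to\cH$ be an antiholomorphic map whose values span a dense
subspace, and let $\tilde f\colon\Omega\to\cH$ be holomorphic. Suppose that
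$\cM\subseteq B(\cH)$ is a $*$-subalgebra containing $\mathbf 1$ and that
\begin{equation}\label{eq:diag}
\la Af(x),f(x)\ra=\la A\tilde f(x),\tilde f(x)\ra
\end{equation}
for all $A\in\cM_h$ and all $x$ in a dense subset of $\Omega$. Then $\cM$ is
commutative.
\end{lem}

\begin{proof}
By linearity and continuity, \eqref{eq:diag} holds for all $A\in\cM$ and $x\in\Omega$.
We claim that
\begin{equation}\label{eq:pol}
\la Af(x),f(y)\ra=\la A\tilde f(y),\tilde f(x)\ra
\quad\text{for}\quad A\in\cM,\ x,y\in\Omega .
\end{equation}
Put $x_z:=x+z(y-x)$ for $z\in\C$. The function
\[
F(z,w):=\la Af(x_{\bar w}),f(x_z)\ra-\la A\tilde f(x_z),\tilde f(x_{\bar w})\ra
\]
is holomorphic on the convex domain $\{(z,w)\in\C^2: x_z,x_{\bar w}\in\Omega\}$, and
$F(z,\bar z)=0$. Applying $\partial_z^j\partial_{\bar z}^{\,l}$ to this relation at
$z=0$ shows that all Taylor coefficients of $F$ at the origin vanish. Hence $F=0$, and
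$F(1,0)=0$ is \eqref{eq:pol}.

Now consider finite sums
\[
\xi=\sum_i c_if(x_i),\quad \eta=\sum_j d_jf(y_j),\qquad
\tilde\xi=\sum_i\overline{c_i}\,\tilde f(x_i),\quad
\tilde\eta=\sum_j\overline{d_j}\,\tilde f(y_j).
\]
By \eqref{eq:pol}, $\la A\xi,\eta\ra=\la A\tilde\eta,\tilde\xi\ra$ for every $A\in\cM$.
Taking the two sums equal and the operator to be $\mathbf 1$ or $A^*A$, we find
$\|\tilde\xi\|=\|\xi\|$ and $\|A\tilde\eta\|=\|A\eta\|$. Therefore
\[
|\la\xi,A^*\eta\ra|=|\la A\tilde\eta,\tilde\xi\ra|
\le\|A\tilde\eta\|\,\|\tilde\xi\|=\|A\eta\|\,\|\xi\| .
\]
As $\xi$ and $\eta$ range over a dense subspace, $AA^*\le A^*A$. The same inequality for
$A^*$ gives $AA^*=A^*A$. For $A=B+iC$ with $B,C\in\cM_h$, this says that $BC=CB$.
\end{proof}

\begin{thm}\textsc{(First Propagation Theorem).}\label{thm:first}
Let $\sigma$ be an antiholomorphic bundle endomorphism of $\bV$ or, more generally, an
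admissible antiunitary bundle map. Let $D\subseteq M$ be a subset whose closure has
interior points. Suppose that each $m\in D$ admits an element $g\in G$ such that
$g.m=\sigma^M(m)$ and the operator $\gamma_g^{-1}\sigma_m$ on $\bV_m$ commutes with
$\rho_m(G_m)'_h$. Then $\pi(G)'$ is commutative for every unitary representation
$(\pi,\cH)$ of $G$ realized in $\Gamma(\bV)$.
\end{thm}

\begin{proof}
\textbf{First step.} Let $A\in\pi(G)'_h$ and $m\in D$. Choose $g$ as in the hypothesis
and put $\tau:=\gamma_g^{-1}\sigma_m$. The hermitian operator $P:=\ev_mA\ev_m^*$ on
$\bV_m$ satisfies $\la Pv,w\ra=\la Ak_v,k_w\ra$. By \eqref{eq:equiv} this form is
$G_m$-invariant, so $P\in\rho_m(G_m)'_h$, and $P$ commutes with the antiunitary
operator $\tau$. Since $k_{\sigma v}=\pi(g)k_{\tau v}$, we obtain for $v\in\bV_m$
\begin{equation}\label{eq:symb}
\la Ak_{\sigma v},k_{\sigma v}\ra=\la P\tau v,\tau v\ra
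=\la\tau Pv,\tau v\ra=\la v,Pv\ra=\la Ak_v,k_v\ra .
\end{equation}

\textbf{Second step.} Choose a nonempty open set $U\subseteq\overline D$ which a chart
identifies with a ball, and over which $\bV$ has a holomorphic trivialization
$\bV|_U\cong U\times V$. Let $\Omega:=U\times V^*$. For $x=(m,\alpha)\in\Omega$, regard
$\alpha$ as a functional on $\bV_m$, write it as $\alpha=\la\cdot,v\ra$ with
$v\in\bV_m$, and set
\[
f(x):=k_v,\qquad \tilde f(x):=k_{\sigma v}.
\]
For every $s\in\cH$, the functions
\[
\la s,f(x)\ra=\alpha(s(m))\qquad\text{and}\qquad
\la\tilde f(x),s\ra=\la\sigma_mv,\sigma_ms^\sigma(m)\ra=\alpha(s^\sigma(m))
\]
are holomorphic in $x$. Hence $f$ is antiholomorphic and $\tilde f$ is holomorphic. A
section $s\in\cH$ orthogonal to $f(\Omega)$ vanishes on $U$, hence on the connected
manifold $M$, so $f(\Omega)$ spans a dense subspace. Finally, \eqref{eq:symb} is
\eqref{eq:diag} for $\cM=\pi(G)'$ and $x$ in the dense subset $(D\cap U)\times V^*$ of
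$\Omega$. Lemma~\ref{lem:key} completes the proof.
\end{proof}

\begin{rem}
Theorem~\ref{thm:first} contains \cite[Thm.~3.2]{MN}, where $D$ is also required to be
$G$-invariant. The proof uses $\sigma$ only over $U$. It is therefore enough that
$\sigma$ be defined there, and $U$ need not be invariant under $G$ or $\sigma^M$.
\end{rem}

\begin{rem}
Suppose that $\bV_m$ is an orthogonal sum of pairwise inequivalent irreducible
representations of a subgroup of $G_m$. By Schur's Lemma, each element of
$\rho_m(G_m)'_h$ acts on each summand by a real scalar. It thus commutes with every
antiunitary operator preserving the summands. So Theorem~\ref{thm:first} also contains
\cite[Thm.~2.2]{Ko13} and \cite[Thm.~3.5]{MN}.
\end{rem}

\subsection{Weakly visible actions}

If $\sigma$ normalizes the group action, the hypothesis only has to be checked on a
slice $S$. Condition (B) below holds in particular for the $(S,\sigma^M)$-weakly visible
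actions of \cite{MN}, so that we recover \cite[Thm.~3.11]{MN}. This deduction, like that
of Theorem~\ref{thm:third}, follows \cite{Ko13,MN}.

\begin{thm}\textsc{(Second Propagation Theorem).}\label{thm:second}
Let $\sigma$ be an admissible antiunitary bundle map and $\theta$ an automorphism of $G$
with $\sigma\circ\gamma_g=\gamma_{\theta(g)}\circ\sigma$ for all $g\in G$. Suppose that
$S\subseteq M$ satisfies:
\begin{itemize}
\item[\rm(B)] $\sigma^M$ fixes $S$ pointwise, and the closure of $G.S$ has interior
points.
\item[\rm(F)] $\sigma_p$ commutes with $\rho_p(G_p)'_h$ for each $p\in S$.
\end{itemize}
Then all unitary representations of $G$ realized in $\Gamma(\bV)$ are multiplicity-free.
\end{thm}

\begin{proof}
Let $m=a.p$ with $a\in G$ and $p\in S$, and put $g:=\theta(a)a^{-1}$. Then
$g.m=\theta(a).p=\sigma^M(m)$, and on $\bV_m$ we have
\[
\gamma_g^{-1}\sigma_m=\gamma_a\gamma_{\theta(a)}^{-1}\sigma_m
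=\gamma_a\sigma_p\gamma_a^{-1}.
\]
By (F), this operator commutes with
$\gamma_a\,\rho_p(G_p)'_h\,\gamma_a^{-1}=\rho_m(G_m)'_h$. So Theorem~\ref{thm:first}
applies with $D=G.S$.
\end{proof}

\section{The Propagation Theorem for associated bundles}\label{sec:assoc}

We now derive \cite[Thm.~5.1]{MN}. Admissibility is a condition on sections alone, so
for homogeneous bundles it can be verified by the chain rule. This replaces the study of
holomorphic bundle morphisms and opposite bundles in \cite[Sect.~4]{MN}.

\subsection{Holomorphic sections of associated bundles}

Let $G$ be a connected Banach--Lie group and $H$ a Lie subgroup whose Lie algebra $\fh$
has a closed complement in $\fg$. Suppose that $M=G/H$ has a $G$-invariant complex
structure, and let $\fq\subseteq\fg_\C$ be the kernel of the complex linear extension of
$\fg\to T_{eH}M$. Let $\rho\colon H\to\U(V)$ be a norm continuous unitary
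representation. Let $\beta\colon\fq\to\mathfrak{gl}(V)$ be a morphism of complex
Banach--Lie algebras with $\beta|_\fh=\dd\rho$ and
$\beta(\Ad(h)w)=\rho(h)\beta(w)\rho(h)^{-1}$ for $h\in H$ and $w\in\fq$.

On $\bV=G\times_HV$ the group acts by $\gamma_a[g,v]=[ag,v]$. A section $s$ corresponds
to the function $\hat s\colon G\to V$ with $s(gH)=[g,\hat s(g)]$. For $x\in\fg$ let $L_x$
be the associated left invariant derivative, and put $L_{x+iy}:=L_x+iL_y$. By
\cite[Thm.~1.6]{Ne}, $\bV$ has a unique holomorphic bundle structure for which $s$ is
holomorphic exactly when $\hat s$ is smooth and
\begin{equation}\label{eq:CR}
L_w\hat s=-\beta(w)\hat s\quad\text{for}\quad w\in\fq ,
\end{equation}
and this structure is $G$-invariant. We need this result only to define the bundle.

\subsection{Restriction to subgroups}

Let $\theta$ be an automorphism of the Lie group $G$ with $\theta(H)=H$ and
$\dd\theta(\fq)=\overline{\fq}$, where $\dd\theta$ is extended complex linearly. Let
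$\psi$ be an antiunitary operator on $V$ with
\begin{equation}\label{eq:psi}
\rho(\theta(h))\,\psi=\psi\,\rho(h),\qquad
\beta\big(\overline{\dd\theta(w)}\big)\,\psi=\psi\,\beta(w)
\qquad\text{for}\quad h\in H,\ w\in\fq .
\end{equation}
In the language of \cite{MN}, $(\theta,\psi)$ is a morphism from $(\rho,\beta)$ to its
complex conjugate.

\begin{thm}\textsc{(Third Propagation Theorem).}\label{thm:third}
In this setting, let $K\subseteq G$ be a subgroup with $\theta(K)=K$, and let
$B\subseteq G$ be a set of fixed points of $\theta$ such that:
\begin{itemize}
\item[\rm(B)] $KBH$ is dense in some nonempty open subset of $G$.
\item[\rm(F)] $\psi$ commutes with $\rho(H\cap b^{-1}Kb)'_h$ for each $b\in B$.
\end{itemize}
Then all unitary representations of $K$ realized in $\Gamma(\bV)$ are multiplicity-free.
\end{thm}

\begin{proof}
By the first relation in \eqref{eq:psi}, $\sigma[g,v]:=[\theta(g),\psi v]$ is a well
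defined antiunitary bundle map. It satisfies
$\sigma\circ\gamma_a=\gamma_{\theta(a)}\circ\sigma$ for $a\in G$. For $s\in\Gamma(\bV)$,
the section $s^\sigma$ corresponds to the smooth function
$\varphi=\psi^{-1}\circ\hat s\circ\theta$. Let $w\in\fq$ and
$w':=\overline{\dd\theta(w)}\in\fq$. As $\psi^{-1}$ is antilinear, the chain rule,
\eqref{eq:CR} and \eqref{eq:psi} give
\[
L_w\varphi=\psi^{-1}\circ(L_{w'}\hat s)\circ\theta
=-\psi^{-1}\beta(w')\circ\hat s\circ\theta=-\beta(w)\varphi .
\]
Thus $\sigma$ is admissible.

The set $S:=BH/H$ is fixed pointwise by $\sigma^M$. Since $G\to G/H$ is continuous and
open, the closure of $K.S$ has interior points. For $p=bH$ with $b\in B$, identify $V$
with $\bV_p$ by $v\mapsto[b,v]$. Then $\sigma_p$ becomes $\psi$, and the stabilizer
$K_p=K\cap bHb^{-1}$ acts by $a\mapsto\rho(b^{-1}ab)$. So (F) is the fiber condition of
Theorem~\ref{thm:second} for the group $K$ and the automorphism $\theta|_K$, and the
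assertion follows.
\end{proof}

\section{An example from operator algebras}\label{sec:ex}

We close with a case in which Theorem~\ref{thm:first} is easy to apply without a slice.
It is a scalar variant of the examples in \cite[Sect.~6.3]{MN}.

\begin{ex}
Let $\cN$ be a von Neumann algebra with a faithful normal tracial state, and let
$M=L^2(\cN)$. The group $G=\U(\cN)\times\U(\cN)$ acts unitarily on $M$ by
$(u_1,u_2).x=u_1xu_2^{-1}$. It therefore acts unitarily on the Fock space of $M$, the
Hilbert space of holomorphic functions with reproducing kernel $e^{\la x,y\ra}$.

Take $\bV=M\times\C$, $\sigma(x,z)=(x^*,\bar z)$ and $D=\cN$. Since $\cN$ is finite,
every $x\in\cN$ can be written as $x=u|x|$ with $u$ unitary. Then $x^*=u^*xu^*$ lies in
the orbit of $x$. The hermitian operators on a fiber are real scalars, so the commutation
condition is automatic. Hence the representation of $G$ on the Fock space is
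multiplicity-free.
\end{ex}

\end{document}
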